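# Homotopy of Homomorphisms from $C(X)$ into a Simple $C^*$-algebra: Length and Critical Hölder Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a connected finite simplicial complex and let $A$ be a unital simple $C^*$-algebra which is either purely infinite, or separable, infinite dimensional and of tracial rank zero. Two unital homomorphisms $C(X)\to A$ are homotopic if and only if they have the same $KK$-class. They need not be joined by any homotopy of finite length. We find the complete obstruction. More generally, for every $p\ge1$, they are joined by a $1/p$-Hölder homotopy if and only if, in addition, a determinant vanishes on the classes in $K^1(X)$ whose Chern character lies in degrees greater than $p$. The Hölder constant can then be bounded in terms of $X$ alone. For example, any two commuting triples of unitaries in the CAR algebra are joined by a $1/3$-Hölder path of commuting triples, while for $1/3<\alpha\le 1$ the $\alpha$-Hölder path components are parametrized by $\mathbb R/\mathbb Z[1/2]$.

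# Chapter 1. Prelude

## 1. Introduction

In a unital $C^*$-algebra, two homotopic unitaries can always be joined by a path of finite length. In real rank zero, length $\pi+\epsilon$ suffices ([L1]; see [Ph] for the purely infinite case). A unitary is a homomorphism from $C(S^1)$. Lin's memoir [L2] starts from the corresponding questions for $C(X)$. When are two homomorphisms into a simple $C^*$-algebra homotopic? If they are, how long must the homotopy be?

Lin answered the approximate form of these questions for algebras of tracial rank zero and for purely infinite algebras. Homomorphisms with the same $KL$-class are joined, up to arbitrarily small jumps, by paths of bounded length. He also extended the Basic Homotopy Lemma of [BEEK] to higher dimensional spaces. That lemma led to the classification of embeddings up to asymptotic unitary equivalence [L3], following Kishimoto and Kumjian [KK]. Approximate unitary equivalence is now understood in great generality [Ma], [CGSTW]. For embeddings into nuclear purely infinite simple algebras, Kirchberg's classification (see [Ga]) also determines the homotopy classes. These results do not say whether an exact homotopy can have finite length.

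We answer both questions in their exact form, for both of Lin's classes. Finite length is subject to an obstruction which neither homotopy nor approximate unitary equivalence detects in these algebras. It is one of a family of obstructions, each with its own critical exponent.

Let $K^1_{>p}(X)$ consist of the classes whose Chern character vanishes in degrees $\le p$. For $p\ge1$ such a class is represented by a map $u:X\to SU_k$. The de la Harpe–Skandalis determinant of $\phi(u)^*\psi(u)$ gives an element
$$\delta(\phi,\psi)[u]\in \operatorname{Aff}T(A)/\rho(K_0(A)).$$
No closure is taken in this quotient. The main result, Theorem 7.2, is the following.

*Unital homomorphisms $\phi,\psi:C(X)\to A$ are homotopic if and only if $[\phi]=[\psi]$ in $KK(C(X),A)$. They are joined by a $1/p$-Hölder homotopy, or equivalently by one of finite $p$-variation, if and only if also $\delta(\phi,\psi)=0$ on $K^1_{>p}(X)$.*

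The case $p=1$ is that of finite length. So the length is either infinite for every homotopy or can be bounded in terms of $X$ alone. In tracial rank zero, the jumps in Lin's theorem can always be removed precisely when $b_3(X)=b_5(X)=\cdots=0$. For the Jiang–Su algebra even the approximate theorem fails, whatever finite length is allowed (7.5).

Two facts produce the exponents. First, for odd $n\geq3$, moving a homomorphism from $C(S^n)$ a distance $\epsilon$ changes its determinant by $O(\epsilon^n)$. This is an operator version of the rigidity of the Chern–Simons invariants of flat connections [CS]. Second, there is a self-similar $1/n$-Hölder path along which the determinant does change. Infinite products of almost commuting unitaries were used to realize rotation maps in [KK] and [LN]. Here the product depends on a parameter with exactly the critical regularity. The two facts recall Whitney's function which is not constant on an arc of critical points [Wh], and the threshold $1/3$ in Onsager's conjecture [CET], [Is].

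The paper is arranged as follows.

Section 2 fixes notation and defines the invariant.

Section 3 establishes the obstruction, in every $C^*$-algebra with a trace.

Section 4 constructs the loops with critical exponent.

Section 5 uses them to produce homomorphisms with prescribed traces and determinants.

Section 6 converts asymptotic unitary equivalences into homotopies of finite length.

Section 7 proves the main theorem, and Section 8 contains some remarks.

## 2. Conventions and some facts

**2.1.** Throughout, $X\subset\mathbb R^N$ is a connected finite simplicial complex of positive dimension, with the Euclidean metric and a base vertex $\xi$. Only the bi-Lipschitz class of the metric matters, so round spheres and flat tori are included. Homomorphisms are unital $*$-homomorphisms. For a projection $e$, we write $\mathrm{ev}_\xi\, e$ for the map $f\mapsto f(\xi)e$. We put $\operatorname{Ad}u(a)=uau^*$.

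By $TR(A)=0$ we mean that $A$ is unital, separable, simple, infinite dimensional and of tracial rank zero. Such an algebra has real rank zero and stable rank one, and its projections are compared by traces. The map $\rho:K_0(A)\to\operatorname{Aff}T(A)$ has dense range, and nonzero corners again have tracial rank zero. A trace $\tau$ is extended to matrices as $\mathrm{Tr}\otimes\tau$. If $T(A)=\emptyset$, then $\operatorname{Aff}T(A)=0$.

**2.2.** For $\phi,\psi:C(X)\to A$ and $a\in A$, put
$$\operatorname{dist}(\phi,\psi)=\sup_{\operatorname{Lip}f\le1}\|\phi(f)-\psi(f)\|,\qquad \|a\|_\phi=\sup_{\operatorname{Lip}f\le1}\|[a,\phi(f)]\|.$$
The $1$-Lipschitz functions vanishing at $\xi$ form a compact set. Hence $\operatorname{dist}$ is a complete metric for the point-norm topology. The seminorm $\|\cdot\|_\phi$ satisfies the Leibniz inequality. For unitaries $u,v$ and self-adjoint $h$,
$$\operatorname{dist}(\operatorname{Ad}u\circ\phi,\operatorname{Ad}v\circ\phi)=\|v^*u\|_\phi,\qquad \|e^{ih}\|_\phi\le\|h\|_\phi\le2\operatorname{diam}(X)\|h\|.\tag{2.1}$$
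We also have
$$\|a\|_\psi\le\|a\|_\phi+2\|a-1\|\operatorname{dist}(\phi,\psi).\tag{2.2}$$

A homotopy $(H_t)_{t\in[0,1]}$ is *$\alpha$-Hölder with constant $M$* if $\operatorname{dist}(H_s,H_t)\le M|s-t|^\alpha$. For $\alpha=1$ we call it *Lipschitz*. It has *finite $p$-variation* if, for each Lipschitz $f$, the sums $\sum_j\|H_{t_j}(f)-H_{t_{j-1}}(f)\|^p$ are bounded over all partitions.

A $1/p$-Hölder homotopy has finite $p$-variation. A Lipschitz homotopy has finite length in the sense of [L2, 12.7], and finite length in that sense implies finite $1$-variation.

**2.3.** Let $n$ be odd and $r=2^{(n-1)/2}$. Choose anticommuting self-adjoint unitaries $\gamma_0,\dots,\gamma_n\in M_{2r}$ whose product is a scalar multiple of $\Gamma=\operatorname{diag}(1_r,-1_r)$. Then $\mathrm{Tr}(\Gamma\gamma_{i_1}\cdots\gamma_{i_l})=0$ for $l\le n$. For $l=n+1$ this trace is a nonzero constant times the alternating symbol. For $x\in S^n$ write
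$$D(x)=\sum_ix_i\gamma_i=\begin{pmatrix}0&u_n(x)^*\\u_n(x)&0\end{pmatrix}.$$
The unitary $u_n$ generates $K^1(S^n)$ [ABS].

On $\mathbb R^{n+1}$ we have $|\det u_n(x)|^2=(\sum x_i^2)^r$, and $\sum x_i^2$ is irreducible when $n\ge3$. So for $n\ge3$ the determinant is constant on $S^n$, and we may take it to be $1$.

**2.4.** By Serre's theorem [Sr], every integral cohomology class of odd degree $n$ has a nonzero multiple pulled back from $S^n$. Fix based Lipschitz maps $g_i:X\to S^{n_i}$, $i\in I$, whose classes form a basis of $H^{\rm odd}(X;\mathbb Q)$. We choose those with $n_i=1$ to form a basis of $H^1(X;\mathbb Z)$.

Put $v_i=u_{n_i}\circ g_i$. The classes $[v_i]$ form a basis of $K^1(X)\otimes\mathbb Q$, and those with $n_i>p$ form a basis of $K^1_{>p}(X)\otimes\mathbb Q$. The subgroup $K^1_{>p}(X)$ contains the torsion, and $K^1(X)/K^1_{>p}(X)$ is free. Fix also a free complement $L$ of the torsion subgroup in $K^1(X)$.

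**2.5.** For a continuous path $w$ of unitaries in $M_k(A)$, the determinant of [HS] is
$$\Delta(w)(\tau)=\frac1{2\pi i}\sum_j\tau\big(\log(w_{t_{j-1}}^*w_{t_j})\big),$$
for any sufficiently fine partition. It is invariant under homotopies fixing the ends. It is additive under concatenation, products and direct sums. Its values on loops form the group $\rho(K_0(A))$.

Call a unitary $u\in M_k(C(X))$ *normalized* if $\det u$ is a product of integer powers of the $v_i$ with $n_i=1$. Every class in $K^1(X)$ has a normalized representative. For classes in $K^1_{>1}(X)$, the normalized representatives are those with values in $SU_k$.

For a homotopy $H$ and a normalized $u$, define
$$\operatorname{Flux}(H)[u]=\Delta(t\mapsto H_t(u))\in\operatorname{Aff}T(A).$$
If $\phi$ and $\psi$ agree on $K_1$, define
$$\delta(\phi,\psi)[u]=\Delta(w)+\rho(K_0(A)),$$
where $w$ is any path from $\phi(u)\oplus1$ to $\psi(u)\oplus1$.

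Both maps are well defined homomorphisms on $K^1(X)$. Indeed, two normalized representatives of a class differ stably by a product of exponentials $e^{ia}$ with $\mathrm{Tr}\,a(x)=0$ for all $x$. Such a factor contributes $\frac1{2\pi}\tau(\psi(\mathrm{Tr}\,a)-\phi(\mathrm{Tr}\,a))=0$, where $\phi,\psi$ are the two ends. We have
$$\delta(\phi,\chi)=\delta(\phi,\psi)+\delta(\psi,\chi),\qquad \delta(H_0,H_1)\equiv\operatorname{Flux}(H)\pmod{\rho(K_0(A))}.\tag{2.3}$$
When $H$ is a loop, any representative of a class computes its flux.

# Chapter 2. The critical exponents

## 3. An obstruction to finite length

**Lemma 3.1.** *Let $n$ be odd, let $\tau$ be a tracial state on a unital $C^*$-algebra $A$, and let $\phi,\psi:C(S^n)\to A$ be homomorphisms. Put $E=\psi(D)-\phi(D)$ and suppose $\|E\|\le1$. Then*
$$\tau\big(\log(\phi(u_n)^*\psi(u_n))\big)=\kappa_n\,\tau\big(\Gamma\phi(D)E^n\big)+O(\|E\|^{n+2}),$$
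*where $\kappa_n>0$ and the implied constant depend only on $n$. In particular, the left side is $O(\|E\|^n)$.*

*Proof.* Put
$$W=\phi(D)\psi(D)=\operatorname{diag}\big(\phi(u_n)^*\psi(u_n),\ \phi(u_n)\psi(u_n)^*\big).$$
The second entry is conjugate to the inverse of the first. So the left side equals $\frac12\tau(\Gamma\log W)$. Since $D^2=1$,
$$W+W^*=2-E^2,\qquad W-W^*=\phi(D)E-E\phi(D).$$

Define $G(z)=\sum_kG_kz^k$, $|z|<4$, by
$$G(4\sin^2(\theta/2))=\frac{\theta}{2\sin\theta}.$$
Every $G_k$ is positive, because $\theta/\sin\theta=\frac{\arcsin y}{y}(1-y^2)^{-1/2}$ for $y=\sin(\theta/2)$. Functional calculus gives $\log W=(W-W^*)G(E^2)$. Both $\phi(D)$ and $E$ anticommute with $\Gamma$, so
$$\tfrac12\tau(\Gamma\log W)=\sum_{k\ge0}G_k\,\tau\big(\Gamma\phi(D)E^{2k+1}\big).$$
The $k$-th term involves products of $2k+2$ of the matrices $\gamma_i$. By 2.3 it vanishes when $2k+1<n$. ∎

**Theorem 3.2.** *Let $A$ be any unital $C^*$-algebra and let $p\ge1$. If a homotopy $H$ of homomorphisms $C(X)\to A$ has finite $p$-variation, then $\operatorname{Flux}(H)=0$ on $K^1_{>p}(X)$.*

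*Proof.* As $\operatorname{Aff}T(A)$ is torsion free, it suffices to consider $[v_i]$ with $n=n_i>p$. Let $f_0,\dots,f_n$ be the coordinates of $g_i$. For a fine partition put
$$\epsilon_j=\max_l\|H_{t_j}(f_l)-H_{t_{j-1}}(f_l)\|.$$
By 3.1,
$$\|\operatorname{Flux}(H)[v_i]\|\le C\sum_j\epsilon_j^n\le C\,(\max_j\epsilon_j)^{n-p}\sum_j\epsilon_j^p.$$
The last sum is bounded, and $\max_j\epsilon_j$ tends to $0$ with the mesh. ∎

The proof uses finite $p$-variation only for the coordinates of the maps $g_i$.

## 4. Loops with critical exponent

**Theorem 4.1.** *For odd $n$, there is a $1/n$-Hölder loop of homomorphisms $C(S^n)\to M_{2^\infty}$, based at a point evaluation, whose flux on $[u_n]$ is nonzero.*

*Proof.* For $n=1$, move a point evaluation around the circle. Now let $n\ge3$. Put $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and fix a smooth based map $c:\mathbb T^n\to S^n$ of degree one. It suffices to construct such a loop for $C(\mathbb T^n)$ with nonzero flux on $[u_n\circ c]$.

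*Step 1. The algebra.* For $j\ge1$ and $m\in\mathbb Z^n$, define $T_j^m$ on $L^2(\mathbb T^n)$ by
$$(T_j^m\zeta)(x)=\zeta(x+2^{-j}m).$$
These translations and the indicator functions of the dyadic cubes of side $2^{-j}$ generate a copy of $M_{2^{nj}}$. These algebras increase with $j$, and the closure $U$ of their union is isomorphic to $M_{2^\infty}$. It contains $C(\mathbb T^n)$ and the coordinate functions of $[0,1)^n$, as multiplication operators. Translations and continuous functions almost commute, as in Voiculescu's example [Vo].

We work in $M_r\otimes U\cong M_{2^\infty}$, with tracial state $\tau$, and put $\iota(f)=1\otimes f$. For smooth $a:\mathbb T^n\to M_r$ put
$$a^{(j)}=\sum_m\hat a(m)\otimes T_j^m,\qquad |a|_1=\sum_m|m|\,\|\hat a(m)\|.$$
The map $a\mapsto a^{(j)}$ is a $*$-homomorphism. If $\mathbf 2$ denotes the doubling map of $\mathbb T^n$, then
$$\|a^{(j)}\|_\iota\le2^{-j}|a|_1,\qquad a^{(j)}=(a\circ\mathbf 2)^{(j+1)}.\tag{4.1}$$

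*Step 2. The path.* Put $h=u_n\circ c$ and $q=2^n$. The map $c\circ\mathbf 2$ has degree $q$. By Hopf's theorem, $h\circ\mathbf 2$ is homotopic in $U_r$ to the pointwise power $h^q$. Choose a smooth homotopy $C_t:\mathbb T^n\to U_r$ with
$$C_0=1,\qquad C_1=(h\circ\mathbf 2)h^{-q}.$$
There is a constant $K$ such that, for $0\le l\le q$ and $s,t\in[0,1]$, the function $b=(C_th^l)^*(C_sh^l)$ satisfies
$$|C_th^l|_1\le K,\qquad\|b-1\|\le K|s-t|,\qquad|b|_1\le K|s-t|.\tag{4.2}$$

Put $l(t)=\min(\lfloor qt\rfloor,q-1)$, $St=qt-l(t)$ and $a_t=C_th^{l(t)}$. Define
$$\Phi^j_t=\lim_{k\to\infty}\operatorname{Ad}\big(a_t^{(j+1)}a_{St}^{(j+2)}\cdots a_{S^{k-1}t}^{(j+k)}\big)\circ\iota.$$
By (2.1) and (4.1), the $k$-th factor moves the homomorphism by at most $K2^{-j-k}$. So the limit exists, and
$$\operatorname{dist}(\Phi^j_t,\iota)\le K2^{-j}.\tag{4.3}$$

Clearly $\Phi^j_0=\iota$. At $t=1$ the product telescopes to $h^{(j)}(h^{(j+k)})^*$, so $\Phi^j_1=\operatorname{Ad}h^{(j)}\circ\iota$. It follows that, for $0\le l<q$,
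$$\Phi^j_t=\operatorname{Ad}(C_th^l)^{(j+1)}\circ\Phi^{j+1}_{qt-l}\tag{4.4}$$
on the whole *closed* interval $l/q\le t\le(l+1)/q$.

*Step 3. The exponent.* Let $o(j,k)$ be the supremum of $\operatorname{dist}(\Phi^j_s,\Phi^j_t)$ over all $s,t$ lying in a common interval $[iq^{-k},(i+1)q^{-k}]$. By (4.3), $o(j,0)\le2K2^{-j}$.

Let $k\ge1$. In (4.4), changing the conjugating unitary from time $s$ to time $t$ costs $\|b^{(j+1)}\|_{\Phi^{j+1}_{qs-l}}$. By (2.2) and (4.1)–(4.3), this is at most $K'2^{-j}|s-t|$, where $K'=K+K^2$. Therefore
$$o(j,k)\le o(j+1,k-1)+K'2^{-j}q^{-k}.$$
Iterating and using $q\ge8$, we get
$$o(j,k)\le2^{-j-k}\Big(2K+K'\sum_{i\ge1}(2/q)^i\Big)\le(2K+K')\,2^{-j}(q^{-k})^{1/n}.$$
If $q^{-k-1}<|s-t|\le q^{-k}$, then $s$ and $t$ lie in equal or adjacent intervals of length $q^{-k}$. Hence $\Phi^j$ is $1/n$-Hölder.

*Step 4. The flux.* Let $j$ be large and $\epsilon=2^{-j}$. Write $u=u_n\circ c$, now regarded as an element of $M_r(C(\mathbb T^n))$. By (4.3), the path $\Phi^j_t(u)$ stays near $\iota(u)$. So
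$$2\pi i\operatorname{Flux}(\Phi^j)[u]=\tau\big(\log(\iota(u)^*\Phi^j_1(u))\big).$$

We apply 3.1. Put $d=D\circ c$, acting by multiplication; its matrix factor $M_{2r}$ commutes with the factor $M_r$ of Step 1. Then $E=[h^{(j)},d]\,(h^{(j)})^*$. Since $[T_j^m,d]=(d(\cdot+\epsilon m)-d)T_j^m$, Taylor's formula gives
$$E=\epsilon\sum_{l=1}^n(\partial_ld)\,\omega_l^{(j)}+O(\epsilon^2),\qquad\omega_l=\frac1{2\pi i}(\partial_lh)h^*.$$
The factors $\partial_ld$ and $\omega_{l'}^{(j)}$ commute up to $O(\epsilon)$. For $f\in C(\mathbb T^n,M_{2r})$ and smooth $a:\mathbb T^n\to M_r$,
$$\tau(fa^{(j)})=\int\mathrm{Tr}f\cdot\sum_{m\in2^j\mathbb Z^n}\mathrm{tr}\,\hat a(m)\ \longrightarrow\ \int\mathrm{Tr}f\cdot\int\mathrm{tr}\,a.$$
Thus $\epsilon^{-n}\tau(\Gamma dE^n)$ converges to
$$\sum_{l_1,\dots,l_n}\int\mathrm{Tr}(\Gamma d\,\partial_{l_1}d\cdots\partial_{l_n}d)\cdot\int\mathrm{tr}(\omega_{l_1}\cdots\omega_{l_n}).$$

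By 2.3, the first integrand is a nonzero constant times $\det(c,\partial_{l_1}c,\dots,\partial_{l_n}c)$. As $\deg c=1$, its integral is a nonzero constant times the alternating symbol in $l_1,\dots,l_n$. So the limit is a nonzero multiple of $\int_{\mathbb T^n}\mathrm{tr}((dh\,h^*)^n)$. This is a nonzero multiple of the top Chern character of $h$, which does not vanish. By 3.1, $\operatorname{Flux}(\Phi^j)[u]\ne0$ for large $j$.

*Step 5. Closing the path.* Multiplication by $f(sx)$, $x\in[0,1)^n$, $0\le s\le1$, defines a Lipschitz homotopy from evaluation at $0$ to $\iota$. The unitary $h^{(j)}$ lies in a matrix algebra, so it is an exponential. By (2.1), $\Phi^j_1$ is also Lipschitz homotopic to $\iota$. These homotopies close $\Phi^j$ to a loop. By 3.2 they add no flux on $[u]$. ∎

Let $Q$ denote the universal UHF algebra.

**Corollary 4.2.** *For each $i\in I$ there is a $1/n_i$-Hölder loop $\Lambda_i$ of homomorphisms $C(X)\to Q$, based at $\mathrm{ev}_\xi$, such that $\operatorname{Flux}(\Lambda_i)[v_l]\ne0$ exactly when $l=i$.*

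*Proof.* Put $n=n_i$. By Segal's theorem ([Se]; see also [DN]), $\pi_n(\bigcup_k\operatorname{Hom}(C(X),M_k))$ is naturally the reduced connective $K$-homology group $\tilde k_n(X)$. Here the inclusions add copies of $\mathrm{ev}_\xi$. Rationally, $\tilde k_n$ is $\bigoplus_{j\ge0}\tilde H_{n-2j}$. So the maps $g_l$ induce a rational isomorphism
$$\tilde k_n(X)\to\bigoplus_l\tilde k_n(S^{n_l}).$$

Choose an element whose $i$-th component is a positive multiple of the class of the identity of $S^n$, and whose other components vanish. It is represented by a based map $\beta:S^n\to\operatorname{Hom}(C(X),M_k)$. As a homomorphism $C(X)\to C(S^n,M_k)$, it sends $[v_i]$ to a nonzero multiple of $[u_n]$, and each other $[v_l]$ to zero.

The space $\operatorname{Hom}(C(X),M_k)$ is a compact semialgebraic set of commuting Hermitian $N$-tuples. It has a triangulation which is $C^1$ on each closed simplex [OS]. By simplicial approximation we may therefore take $\beta$ to be Lipschitz as a map to $N$-tuples.

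For two such tuples $a,b$, with spectral projections $P_x$ and $P'_y$,
$$\|f(a)-f(b)\|_2^2=\sum_{x,y}|f(x)-f(y)|^2\,\mathrm{Tr}(P_xP'_y)\le(\operatorname{Lip}f)^2\sum_l\|a_l-b_l\|_2^2.$$
So $\operatorname{Lip}\beta(f)\le C\operatorname{Lip}f$. Compose $\beta$ with the loop of 4.1, applied entrywise, and embed $M_k\otimes M_{2^\infty}$ in $Q$. ∎

# Chapter 3. Homotopy in simple $C^*$-algebras

## 5. Prescribing traces and determinants

We use the following case of [CGSTW, Corollary C]. Let $W$ be the unitization of a contractible separable nuclear $C^*$-algebra, and let $B$ be unital, simple, separable, nuclear and $\mathcal Z$-stable. Then every continuous affine map from $T(B)$ to the faithful tracial states of $W$ is induced by a homomorphism $W\to B$. The $K$-theoretic conditions in that corollary are automatic here, since $W$ is homotopy equivalent to $\mathbb C$.

**Lemma 5.1.** *The same conclusion holds for every target $A$ with $TR(A)=0$.*

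*Proof.* Choose a surjection $\lambda$ from a countable free abelian group $F$ onto $K_0(A)$, and a preimage of $[1_A]$. Declare a nonzero $x\in F$ positive when $\rho\lambda(x)$ is strictly positive. Since $\rho\lambda$ has dense range, $F$ is a simple dimension group with state space $T(A)$ [EHS].

The map $\lambda$ is positive and $A$ has cancellation. So $\lambda$ is induced by a unital embedding of the corresponding simple AF algebra $B$ into $A$. Restriction identifies $T(A)$ with $T(B)$. Apply the quoted result to $B$. ∎

**5.2.** We construct a contractible model containing the loops of 4.2.

Take disjoint copies of the closed stars of the vertices $v$ of $X$. Attach an interval to each copy at $v$, and identify the free ends to a point $*$. The resulting complex $Y$ has a Lipschitz contraction $R_s$ fixing $*$, with $R_0=*$ and $R_1=\mathrm{id}$. Define $\mathrm{pr}:Y\to X$ by the inclusion on each star and by an edge path from $\xi$ to $v$ on its interval.

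Let $b_v$ be the barycentric coordinates on $X$, and let $x_v$ be the copy of $x$ in the star of $v$. The formula
$$(\mathcal Ef)(x)=\sum_vb_v(x)f(x_v)$$
defines a unital positive map $C(Y)\to C(X)$ with $\mathcal E(f\circ\mathrm{pr})=f$.

For $p\ge1$ put
$$W_p=\Big\{(f,(a_i))\in C(Y)\oplus\bigoplus_{n_i\le p}C([0,1],Q):\ a_i(0)=f(*)1\Big\}.$$
This is the unitization of a contractible algebra. Define $\Pi_s:C(X)\to W_p$ by
$$\Pi_s(f)=\big(f\circ\mathrm{pr}\circ R_s,\ (t\mapsto\Lambda_{i,st}(f))_i\big).$$
Then $\Pi$ is a $1/p$-Hölder homotopy starting at $\mathrm{ev}_\xi$, with constant depending only on $X$.

Let $\mathrm{tr}_i$ be the tracial state of $W_p$ obtained by applying the trace of $Q$ to $a_i(1)$. Then
$$\mathrm{tr}_i\circ\Pi_1=\mathrm{ev}_*\circ\Pi_1=\mathrm{ev}_\xi,\qquad\operatorname{Flux}(\Pi)(\mathrm{tr}_i)=\operatorname{Flux}(\Lambda_i),\qquad\operatorname{Flux}(\Pi)(\mathrm{ev}_*)=0.\tag{5.1}$$
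So moving mass from $\mathrm{ev}_*$ to $\mathrm{tr}_i$ changes the flux without changing the measure on $X$.

There are only finitely many algebras $W_p$. Fix a faithful tracial state $\omega_p$ on each. Let $m$ be the average of $\mathrm{ev}_\xi$ and the states $m_p=\omega_p\circ\Pi_1$. It is a faithful state on $C(X)$.

**Lemma 5.3.** *Let $TR(A)=0$, let $e\in A$ be a nonzero projection and let $p\ge1$. Let $(\mu_\tau)_{\tau\in T(A)}$ be a continuous affine family of positive functionals on $C(X)$. Suppose that $\mu_\tau(1)=\tau(e)$ and $\mu_\tau\ge cm$ for some $c>0$ and all $\tau$. Let*
$$\eta:K^1(X)/K^1_{>p}(X)\to\operatorname{Aff}T(A)/\rho(K_0(A))$$
*be a homomorphism.*

*Then there are a homomorphism $\theta:C(X)\to eAe$ with $\tau\circ\theta=\mu_\tau$ for all $\tau$, and a $1/p$-Hölder homotopy in $eAe$ from $\mathrm{ev}_\xi\, e$ to $\theta$ whose flux lifts $\eta$. Its Hölder constant depends only on $X$.*

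*Proof.* Choose $c'>0$ so that $\mu'_\tau=\mu_\tau-c'(m_p+\mathrm{ev}_\xi)$ is positive for all $\tau$. For positive $a_i\in\operatorname{Aff}T(A)$ with $\sum_{n_i\le p} a_i\le c'$, put
$$\sigma_\tau=c'\omega_p+\mu'_\tau\circ\mathcal E+\Big(c'-\sum_ia_i(\tau)\Big)\mathrm{ev}_*+\sum_ia_i(\tau)\,\mathrm{tr}_i.$$
Here $\mathcal E$ acts on the component in $C(Y)$. These are faithful traces on $W_p$ of total mass $\tau(e)$, and $\sigma_\tau\circ\Pi_1=\mu_\tau$. By (5.1),
$$\operatorname{Flux}(\Pi)(\sigma_\tau)=F_0(\tau)+\sum_ia_i(\tau)\operatorname{Flux}(\Lambda_i),$$
where $F_0$ does not depend on the $a_i$. By 3.2, $F_0$ vanishes on $K^1_{>p}(X)$.

Put $G=K^1(X)/K^1_{>p}(X)$. By 4.2, the fluxes of the $\Lambda_i$ with $n_i\le p$ form a basis of $\operatorname{Hom}(G,\mathbb R)$. As the $a_i$ vary, the right side above therefore fills a subset of $\operatorname{Hom}(G,\operatorname{Aff}T(A))$ with nonempty interior. The lifts of $\eta$ are dense in this space, because $G$ is free and $\rho$ has dense range. Choose the $a_i$ to give such a lift.

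Apply 5.1 to $eAe$, after normalizing the traces. We obtain $\Theta:W_p\to eAe$ with $\tau\circ\Theta=\sigma_\tau$. The required homotopy is $\Theta\circ\Pi_s$. ∎

## 6. Asymptotic unitary equivalence and length

**6.1.** For a unitary $w$ with $\|w\|_\phi$ small, let $\operatorname{Bott}(\phi,w)\in KK^1(C(X),A)$ be as in [L2, 2.10]. It is locally constant in $(\phi,w)$ and additive in $w$. Note that $KK$ and $KL$ agree here, since $K^*(X)$ is finitely generated. We use three results of Lin.

(a) *The Basic Homotopy Lemma* [L2, 7.8 and 11.3]. Let $TR(A)=0$, or let $A$ be unital, simple and purely infinite. Let $\phi:C(X)\to A$ be injective and let $\epsilon>0$. If $\|w\|_\phi$ is small enough and $\operatorname{Bott}(\phi,w)=0$, then there is a path of unitaries $w_t$ from $1$ to $w$, of length at most $2\pi+1$, with $\|w_t\|_\phi\le\epsilon$.

(b) [L2, 10.3 and 10.6]. Let $A$ be unital, simple and purely infinite, and let $Z$ be a compact metric space. Every unit-preserving class in $KL(C(Z),A)$ is realized by an injective homomorphism. This homomorphism is unique up to approximate unitary equivalence.

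(c) *The main theorem of* [L3]. Let $TR(A)=0$ and let $\phi,\psi:C(X)\to A$ be injective, with equal $KK$-classes and equal traces. Consider the mapping torus extension
$$0\to SA\to M_{\phi,\psi}\to C(X)\to0$$
and the map $R:K_1(M_{\phi,\psi})\to\operatorname{Aff}T(A)$ given by $\Delta$. Suppose that some $KK$-splitting $\vartheta$ of this extension satisfies $R\circ\vartheta_*=0$ on $K^1(X)$. Then $\phi$ and $\psi$ are asymptotically unitarily equivalent.

In [L3, 4.1], statement (a) is used to make an asymptotic equivalence piecewise smooth. Its length bound gives more.

**Proposition 6.2.** *Let $TR(A)=0$, or let $A$ be unital, simple and purely infinite. Let $\phi,\psi:C(X)\to A$ be injective, with*
$$[\phi]=[\psi],\qquad\tau\circ\phi=\tau\circ\psi\ \text{ for all }\tau\in T(A),\qquad\delta(\phi,\psi)|_L=0.$$
*Suppose there is a nonzero projection $q$ with $\phi(f)q=f(\xi)q$ for all $f$. Then $\phi$ and $\psi$ are joined by a Lipschitz homotopy with constant at most $10\operatorname{diam}(X)+1$.*

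*Proof.* We first find unitaries $y_k$ such that
$$\operatorname{Ad}y_k\circ\phi\to\psi,\qquad\operatorname{Bott}(\phi,y_k^*y_l)=0\ \text{ for all large }k,l.\tag{6.1}$$

Suppose $TR(A)=0$. Since $[\phi]=[\psi]$, a splitting $\vartheta$ as in 6.1(c) exists. The map $R\vartheta_*$ lifts $\delta(\phi,\psi)$ and kills torsion. Hence $R\vartheta_*=\rho\lambda$ for some $\lambda:K^1(X)\to K_0(A)$. By the Universal Coefficient Theorem, $\lambda$ comes from $KK(C(X),SA)$. Subtracting this element from $\vartheta$ makes $R\vartheta_*=0$.

So there is a continuous path $y_t$ with $\operatorname{Ad}y_t\circ\phi\to\psi$. For large $k\le l$, the path $y_k^*y_t$, $k\le t\le l$, almost commutes with $\phi$ and starts at $1$. This gives (6.1).

Suppose $A$ is purely infinite. By 6.1(b), choose $y_k$ with $\operatorname{Ad}y_k\circ\phi\to\psi$, and fix a large $k_0$. Apply the existence part of 6.1(b) to $X\times S^1$ and the uniqueness part to $X$. This shows that every element of $KK^1(C(X),A)$ equals $\operatorname{Bott}(\phi,z)$ for unitaries $z$ with $\|z\|_\phi$ arbitrarily small. Choose $z_k$ with $\|z_k\|_\phi\to0$ and
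$$\operatorname{Bott}(\phi,z_k)=-\operatorname{Bott}(\phi,y_{k_0}^*y_k).$$
By additivity, the unitaries $y_kz_k$ satisfy (6.1).

Now put $\epsilon_k=2^{-k-6}$. Pass to a subsequence so that 6.1(a) applies to $y_k^*y_{k+1}$ with $\epsilon=\epsilon_k$. Divide the resulting path into sixteen arcs of length at most $1/2$. This gives
$$y_k^*y_{k+1}=w_1\cdots w_{16},\qquad\|w_i-1\|\le\tfrac12,\qquad\|w_i\|_\phi\le2\epsilon_k.$$
The series for the logarithm and the Leibniz inequality give $\|\log w_i\|_\phi\le4\epsilon_k$. By (2.1), each path
$$t\mapsto\operatorname{Ad}(y_kw_1\cdots w_{i-1}e^{t\log w_i})\circ\phi$$
has length at most $4\epsilon_k$ for the metric $\operatorname{dist}$. Together these paths join $\operatorname{Ad}y_1\circ\phi$ to $\psi$, with total length at most $\sum_k64\epsilon_k=1$.

Finally, there is a unitary $z\in qAq$ such that $y=y_1(z+1-q)$ lies in $U_0(A)$. This holds because in both classes $U/U_0\cong K_1$, for $A$ and for $qAq$. We have $\operatorname{Ad}y\circ\phi=\operatorname{Ad}y_1\circ\phi$. By [L1], $y=e^{ih}e^{ih'}$ with $\|h\|\le\pi$ and $\|h'\|\le1$. By (2.1) this joins $\phi$ to $\operatorname{Ad}y_1\circ\phi$ with length at most $10\operatorname{diam}(X)$. Parametrize the whole path by arc length. ∎

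## 7. Homotopy for homomorphisms

**Lemma 7.1.** *Let $A$ have real rank zero. Every $\phi:C(X)\to A$ is Lipschitz homotopic, with constant depending only on $X$, to a homomorphism $\phi'$ such that $\phi'(f)q=f(\xi)q$ for some nonzero projection $q$ and all $f$.*

*Proof.* The open sets $O_v=\{b_v>1/(\dim X+2)\}$ cover $X$. Their closures are contractible subpolyhedra. By the homotopy extension property, for each $v$ there is a piecewise linear homotopy $k_t:X\to X$ with $k_0=\mathrm{id}$ and $k_1(O_v)=\{\xi\}$.

Choose $v$ with $\phi(C_0(O_v))\ne0$, and use the homotopy $f\mapsto\phi(f\circ k_t)$. Take for $q$ any nonzero projection in the hereditary subalgebra generated by $\phi(C_0(O_v))$. ∎

**Theorem 7.2.** *Let $TR(A)=0$, or let $A$ be unital, simple and purely infinite. Two homomorphisms $\phi,\psi:C(X)\to A$ are homotopic if and only if $[\phi]=[\psi]$ in $KK(C(X),A)$. Moreover, for $1\le p<\infty$ the following are equivalent.*

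1. *$\phi$ and $\psi$ are joined by a $1/p$-Hölder homotopy.*
2. *$\phi$ and $\psi$ are joined by a homotopy of finite $p$-variation.*
3. *$[\phi]=[\psi]$ and $\delta(\phi,\psi)=0$ on $K^1_{>p}(X)$.*

*When these hold, the Hölder constant can be bounded by a number depending only on $X$.*

*Proof.* Homotopic maps have the same class. Clearly (1) implies (2), and (2) implies (3) by 3.2 and (2.3). We prove (1) under the hypothesis
$$[\phi]=[\psi],\qquad\delta(\phi,\psi)=0\ \text{ on }L\cap K^1_{>p}(X).\tag{7.1}$$
For $p\ge\dim X$ this intersection is zero, so the first assertion will follow as well.

By 7.1, we may assume that there are nonzero orthogonal projections $q_1,q_2$ on which $\phi$ acts as $\mathrm{ev}_\xi$. Let $q_1',q_2'$ be such projections for $\psi$.

*The purely infinite case.* The corner $q_1Aq_1$ contains a unital copy of the continuous functions on the Cantor set, and hence one of $C(Y)$. Use the homotopy $f\mapsto f\circ\mathrm{pr}\circ R_s$ in this corner. It makes $\phi$ injective and leaves the corner $q_2$ unchanged. Do the same for $\psi$, and apply 6.2.

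*The case $TR(A)=0$.* We join both maps to one homomorphism $\sigma$, which carries their common invariants in a small corner. Choose nonzero orthogonal projections $e_0,e_1$ and $c>0$ such that
$$\tau(e_0+e_1)+c\le\min\{\tau(q_1),\tau(q_1')\}\quad\text{for all }\tau\in T(A).$$
Put $e=1-e_0-e_1$.

By [L2, 4.2], there is $\sigma_0:C(X)\to e_0Ae_0$ whose restriction to $C_0(X\setminus\{\xi\})$ has the same class as that of $\phi$. So $\sigma'=\sigma_0+\mathrm{ev}_\xi(1-e_0)$ satisfies $[\sigma']=[\phi]$.

Apply 5.3 in the corner $e_1$, with $\dim X$ in place of $p$, with $\mu_\tau=\tau(e_1)m$, and with $\eta=\delta(\sigma',\phi)|_L$. Here $L$ is identified with $K^1(X)$ modulo torsion. We obtain $\sigma_1:C(X)\to e_1Ae_1$. Put
$$\sigma=\sigma_0+\sigma_1+\mathrm{ev}_\xi\, e,\qquad\nu_\tau=\tau\circ(\sigma_0+\sigma_1).$$
Then $[\sigma]=[\phi]=[\psi]$. By (2.3) and (7.1),
$$\delta(\sigma,\phi)=\delta(\sigma,\psi)=0\ \text{ on }L\cap K^1_{>p}(X).\tag{7.2}$$

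Next we make the traces of $\phi$ dominate $\nu$. Apply 5.3 in the corner $q_1$, with $1$ in place of $p$, with $\eta=0$, and with
$$\mu_\tau=\nu_\tau+\big(\tau(q_1)-\tau(e_0+e_1)\big)m.$$
Leave $\phi$ unchanged on $1-q_1$. This gives a Lipschitz homotopy from $\phi$ to a homomorphism $\phi_1$ with $\tau\circ\phi_1\ge\nu_\tau+cm$. In particular $\phi_1$ is injective, and it still acts as $\mathrm{ev}_\xi$ on $q_2$.

By 3.2 and (7.2), the map $\delta(\sigma,\phi_1)|_L$ factors through
$$L/(L\cap K^1_{>p}(X))=K^1(X)/K^1_{>p}(X).$$
Apply 5.3 once more, in the corner $e$, with the given $p$, with this map as $\eta$, and with $\mu_\tau=\tau\circ\phi_1-\nu_\tau$. We obtain a $1/p$-Hölder homotopy from $\sigma$ to $\chi=\sigma_0+\sigma_1+\theta$, where
$$[\chi]=[\phi_1],\qquad\tau\circ\chi=\tau\circ\phi_1,\qquad\delta(\phi_1,\chi)|_L=0.$$
The map $\chi$ is injective because its traces are faithful. By 6.2, $\phi_1$ and $\chi$ are Lipschitz homotopic.

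Thus $\phi$ is $1/p$-Hölder homotopic to $\sigma$. By (7.2), the same argument applies to $\psi$. We have used a bounded number of homotopies, each with constant depending only on $X$. ∎

**Corollary 7.3.** *Let $TR(A)=0$, let $p\ge1$ and fix $\phi:C(X)\to A$. The map $\psi\mapsto\delta(\phi,\psi)|_{K^1_{>p}(X)}$ identifies the $1/p$-Hölder homotopy classes inside the homotopy class of $\phi$ with*
$$\big(\operatorname{Aff}T(A)/\rho(K_0(A))\big)^b,\qquad b=\sum_{n>p,\ n\text{ odd}}b_n(X).$$
*In particular, all homotopic pairs are joined by homotopies of finite length if and only if $b_n(X)=0$ for every odd $n\ge3$.*

*Proof.* For homotopic maps, $\delta$ kills torsion by (2.3). The group $K^1_{>p}(X)$ modulo torsion is free of rank $b$. Injectivity follows from 7.2.

This group is a direct summand of $K^1(X)$ modulo torsion. So every value is realized by applying 7.1, and then 5.3 in the corner $q$ with $\dim X$ in place of $p$. The last assertion follows because $K_0(A)$ is countable, so that $\rho$ is not onto. ∎

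**Corollary 7.4.** *Any two commuting triples of unitaries in $M_{2^\infty}$ are joined by a $1/3$-Hölder path of commuting triples. For $1/3<\alpha\le1$, the $\alpha$-Hölder path components are parametrized by $\mathbb R/\mathbb Z[1/2]$.*

*Proof.* Every homomorphism $C(\mathbb T^3)\to M_{2^\infty}$ induces the rank map on $K_0$, so all have the same $KK$-class. Apply 7.2 and 7.3.

It remains to note that the obstruction applies when only the three unitaries are assumed to be $\alpha$-Hölder. In that case the image of every smooth function is $\alpha$-Hölder, by its Fourier series. This suffices for 3.2, since the $g_i$ may be taken smooth. ∎

**Corollary 7.5.** *There are an injective homomorphism $\phi:C(S^3)\to\mathcal Z$, homotopic to $\mathrm{ev}_\xi$, and $\epsilon>0$ with the following property. Every homotopy $H$ with $\operatorname{dist}(H_0,\mathrm{ev}_\xi)<\epsilon$ and $\operatorname{dist}(H_1,\phi)<\epsilon$ has infinite length.*

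*Proof.* Take $g_1=\mathrm{id}_{S^3}$. For $0\le a\le1/2$, the result quoted before 5.1 gives $\Theta:W_3\to\mathcal Z$ inducing the trace
$$\tfrac12\omega_3+(\tfrac12-a)\,\mathrm{ev}_*+a\,\mathrm{tr}_1.$$
By (5.1), $\operatorname{Flux}(\Theta\circ\Pi)[u_3]$ is a nonconstant affine function of $a$. Choose $a$ so that it is not an integer, and put $\phi=\Theta\circ\Pi_1$. Then $\delta(\mathrm{ev}_\xi,\phi)[u_3]\ne0$ in $\mathbb R/\mathbb Z$.

If $H$ had finite length, this element would be $O(\epsilon^3)$ by 3.1 and 3.2. That is impossible for small $\epsilon$. ∎

# Chapter 4. Postlude

## 8. Concluding remarks

**8.1.** When $TR(A)=0$, the group $\rho(K_0(A))$ is dense, so the quotient in which $\delta$ takes its values has the indiscrete topology. This is why the approximate theorems of [L2] meet no obstruction beyond $KL$. For $\mathcal Z$ the group $\rho(K_0(\mathcal Z))$ is closed, and 7.5 shows that [L2, 13.1] does not extend to it. The failure differs from the familiar one for unitaries, where lengths may be unbounded but are always finite.

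**8.2.** Theorem 3.2 holds for all targets. It is natural to expect the equivalences in 7.2, without the uniform constant, for every unital simple separable nuclear $\mathcal Z$-stable target. We have not proved this. The main missing step is 6.2, since the length bound in the Basic Homotopy Lemma fails outside real rank zero.

## References

[ABS] M. F. Atiyah, R. Bott and A. Shapiro, *Clifford modules*, Topology 3 (1964), suppl. 1.

[BEEK] O. Bratteli, G. A. Elliott, D. E. Evans and A. Kishimoto, *Homotopy of a pair of approximately commuting unitaries in a simple $C^*$-algebra*, J. Funct. Anal. 160 (1998).

[CGSTW] J. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, *Classifying $*$-homomorphisms I: Unital simple nuclear $C^*$-algebras*, arXiv:2307.06480.

[CS] J. Cheeger and J. Simons, *Differential characters and geometric invariants*, Lecture Notes in Math. 1167, Springer, 1985.

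[CET] P. Constantin, W. E and E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).

[DN] M. Dadarlat and A. Némethi, *Shape theory and (connective) $K$-theory*, J. Operator Theory 23 (1990).

[EHS] E. G. Effros, D. E. Handelman and C.-L. Shen, *Dimension groups and their affine representations*, Amer. J. Math. 102 (1980).

[Ga] J. Gabe, *Classification of $\mathcal O_\infty$-stable $C^*$-algebras*, Mem. Amer. Math. Soc. 293 (2024).

[HS] P. de la Harpe and G. Skandalis, *Déterminant associé à une trace sur une algèbre de Banach*, Ann. Inst. Fourier 34 (1984).

[Is] P. Isett, *A proof of Onsager's conjecture*, Ann. of Math. 188 (2018).

[KK] A. Kishimoto and A. Kumjian, *The Ext class of an approximately inner automorphism, II*, J. Operator Theory 46 (2001).

[L1] H. Lin, *Exponential rank of $C^*$-algebras with real rank zero and the Brown–Pedersen conjectures*, J. Funct. Anal. 114 (1993).

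[L2] H. Lin, *Approximate homotopy of homomorphisms from $C(X)$ into a simple $C^*$-algebra*, Mem. Amer. Math. Soc. 205 (2010); arXiv:math/0612125.

[L3] H. Lin, *Asymptotically unitary equivalence and asymptotically inner automorphisms*, Amer. J. Math. 131 (2009); arXiv:math/0703610.

[LN] H. Lin and Z. Niu, *Lifting $KK$-elements, asymptotic unitary equivalence and classification of simple $C^*$-algebras*, Adv. Math. 219 (2008).

[Ma] H. Matui, *Classification of homomorphisms into simple $\mathcal Z$-stable $C^*$-algebras*, J. Funct. Anal. 260 (2011).

[OS] T. Ohmoto and M. Shiota, *$C^1$-triangulations of semialgebraic sets*, J. Topology 10 (2017), 765–775.

[Ph] N. C. Phillips, *Approximation by unitaries with finite spectrum in purely infinite $C^*$-algebras*, J. Funct. Anal. 120 (1994).

[Se] G. Segal, *$K$-homology theory and algebraic $K$-theory*, Lecture Notes in Math. 575, Springer, 1977.

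[Sr] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953).

[Vo] D. Voiculescu, *Asymptotically commuting finite rank unitary operators without commuting approximants*, Acta Sci. Math. (Szeged) 45 (1983).

[Wh] H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. 1 (1935).
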